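\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rm}{R}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sph}{\mathbb S}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\D}{\slashed{D}}
\newcommand{\pd}{\slashed{\partial}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\na}{\nabla}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
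\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\title[Energy quantization]{Energy quantization for a nonlinear sigma model\\ with bounded or non-critical gravitinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sequences of solutions with bounded energy of the two-dimensional nonlinear sigma model with gravitino. Jost, Wu and Zhu proved the energy identities when the gravitinos are critical and converge in $W^{1,4/3}$ to a smooth limit. We show that for critical gravitinos a bound in $L^4$ is enough, and that there are no necks. For arbitrary gravitinos converging in $L^4$ the same conclusions hold if their $L^4$ norms on disks of radius $r$ decay faster than every power of $1/|\log r|$. This includes convergence in $L^p$ for any $p>4$. Counterexamples show that the decay condition is optimal, that criticality cannot be removed from the theorem of Jost, Wu and Zhu, and that the bound on critical gravitinos cannot be omitted.
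\end{abstract}

\maketitle

\section{Introduction}

The nonlinear sigma model with gravitino is a version, with commuting fields, of the action of the supersymmetric string. It was set up as a problem in Riemannian geometry in \cite{JKTWZ}. Like the Dirichlet energy, which it extends, it is conformally invariant, and a sequence of solutions may split off spheres. One then asks whether these spheres account for all the lost energy, and whether their images are attached to each other. Jost, Wu and Zhu \cite{JWZ} answered the first question under two hypotheses on the gravitinos: criticality and strong convergence in $W^{1,4/3}$. In this paper we remove the convergence, find the condition that can replace criticality, and answer the second question in both settings.

Our notation is that of \cite{JKTWZ,JWZ}. The domain $(M,g)$ is a closed spin surface with spinor bundle $S$ of real rank four, and the target $(N,h)$ is a closed Riemannian manifold. The fields are a pair $u=(\phi,\psi)$, with $\phi\colon M\to N$ and $\psi\in\Gamma(S\otimes\phi^*TN)$, and a gravitino $\chi\in\Gamma(S\otimes TM)$. The action depends on $\chi$ only through its projection $Q\chi$ to the kernel of Clifford multiplication. \emph{We therefore write $\chi$ for $Q\chi$ throughout.} In a local orthonormal frame this means $\chi=\chi^\al\otimes e_\al$ with $e_\al\cdot\chi^\al=0$. Put $\phi_\al=\phi_*e_\al$ and $V_\al=-2\langle\chi^\al,\psi\rangle_S\in\phi^*TN$. The action is the integral of $\cL_0+\cL_1$, where
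\[
 \cL_0=|\dd\phi|^2+\langle\psi,\D\psi\rangle-\tfrac16\Rm(\psi),\qquad
 \cL_1=2\langle V,\dd\phi\rangle-|\chi|^2|\psi|^2 .
\]
Here $\D=e_\al\cdot\tn_{e_\al}$ is the Dirac operator along $\phi$ and $\Rm(\psi)=R_{ijkl}\langle\psi^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle$. Varying $u$ gives the system
\begin{equation}\label{EL}
\begin{aligned}
 \cE_1(u)&:=\tau(\phi)-\tfrac12\Rm(\psi,e_\al\cdot\psi)\phi_\al+\tfrac1{12}S\na R(\psi)=-\diverg^\phi V,\\
 \cE_2(u)&:=\D\psi-\tfrac13SR(\psi)=|\chi|^2\psi+2\chi^\al\otimes\phi_\al ,
\end{aligned}
\end{equation}
see \cite{JKTWZ}. The divergence is covariant, $SR(\psi)$ is a contraction of $R$ with three copies of $\psi$, and $S\na R(\psi)$ is a contraction of $\na R$ with four. We call a triple $(\phi,\psi,\chi)$ satisfying \eqref{EL} a \emph{solution}. Solutions with $\chi=0$ are the Dirac-harmonic maps with curvature term. A weak solution in $W^{1,2}\times W^{1,4/3}$ is smooth if $\chi$ is smooth \cite{JKTWZ}.

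The gravitino is \emph{critical} if the action is also stationary in $\chi$, that is, if
\begin{equation}\label{crit}
 2\langle\zeta^\al\otimes\phi_\al,\psi\rangle+\langle\zeta,\chi\rangle|\psi|^2=0\qquad\text{for all }\zeta=Q\zeta .
\end{equation}
The energies are $E(\phi)=\int|\dd\phi|^2$, $E(\psi)=\int|\psi|^4$ and $E(u)=E(\phi)+E(\psi)$. Together with $\int|\chi|^4$, \eqref{EL} and \eqref{crit}, they are conformally invariant \cite[Lemma 1.1]{JWZ}. In a conformal chart, the \emph{rescaling} with center $x$ and scale $\lambda$ is the triple
\[
 y\mapsto\big(\phi(x+\lambda y),\ \lambda^{1/2}\psi(x+\lambda y),\ \lambda^{1/2}\chi(x+\lambda y)\big).
\]
We fix an isometric embedding $N\subset\R^K$.

\begin{defn}\label{def}
A sequence of solutions $(\phi_k,\psi_k,\chi_k)$ on $M$ \emph{converges to a bubble tree} if there are a weak solution $(\phi,\psi,\chi)$ on $M$ and finitely many weak solutions $(\sigma^l,\xi^l,\chi^l)$ on $\sph^2=\R^2\cup\{\infty\}$, all of class $(C^0\cap W^{1,2})\times W^{1,4/3}\times L^4$, with the following properties.
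\begin{enumerate}
\item[(i)] Away from a finite set, $(\phi_k,\psi_k)\to(\phi,\psi)$ in $W^{1,2}_{loc}\times L^4_{loc}$ and $\chi_k\rightharpoonup\chi$ weakly in $L^4_{loc}$. In the same sense $(\sigma^l,\xi^l,\chi^l)$ is the limit of the rescalings with convergent centers $x_k^l$ and scales $\lambda_k^l\to0$. For $l\ne l'$,
\[
 \frac{\lambda_k^l}{\lambda_k^{l'}}+\frac{\lambda_k^{l'}}{\lambda_k^l}+\frac{d(x_k^l,x_k^{l'})}{\lambda_k^l+\lambda_k^{l'}}\to\infty .
\]
\item[(ii)] The energy identities hold:
\[
 \lim_{k\to\infty}E(\phi_k)=E(\phi)+\sum_lE(\sigma^l),\qquad
 \lim_{k\to\infty}E(\psi_k)=E(\psi)+\sum_lE(\xi^l).
\]
\item[(iii)] There are no necks: with each summand extended by zero outside its chart,
\[
 \Big\|\phi_k-\phi-\sum_l\Big(\sigma^l\Big(\frac{\cdot-x_k^l}{\lambda_k^l}\Big)-\sigma^l(\infty)\Big)\Big\|_{L^\infty(M)}\to0 .
\]
\end{enumerate}
\end{defn}

For harmonic maps this kind of convergence goes back to \cite{Jost,Parker}. It was extended to approximate harmonic maps in \cite{DT,QT,WWZ}, among others. For Dirac-harmonic maps and their variants we refer to \cite{CJLW,Zhao,Liu,JLZ1,JLZ2}. With gravitinos, the only result we know is \cite[Theorem 1.2]{JWZ}. It gives the energy identities when the $\chi_k$ are critical and converge in $W^{1,4/3}$ to a smooth limit. Our first theorem asks for no convergence and no control of derivatives.

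\begin{thm}\label{A}
\textnormal{\textbf{(Critical gravitinos.)}}
Let $(\phi_k,\psi_k,\chi_k)$ be smooth solutions on $M$ with critical gravitinos, and suppose that
\[
 \sup_k\big(E(\phi_k,\psi_k)+\|\chi_k\|_{L^4(M)}\big)<\infty .
\]
Then a subsequence converges to a bubble tree, and the gravitinos $\chi$ and $\chi^l$ are critical.
\end{thm}

The gravitinos may oscillate or concentrate here, which is why the bubbles are allowed gravitinos of their own. If the functions $|\chi_k|^4$ are equi-integrable, then $\chi^l=0$ by (i), so the bubbles are smooth Dirac-harmonic maps with curvature term. Since $W^{1,4/3}\subset L^4$, this recovers the theorem of \cite{JWZ}.

When the gravitino is regarded as a given parameter, \eqref{crit} makes the system overdetermined, and one would like to do without it. A \emph{modulus} is a positive nondecreasing function $\omega$ on $(0,\infty)$. We call it \emph{admissible} if $\omega(r)=O(|\log r|^{-m})$ as $r\to0$, for every $m$. Consider the condition
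\begin{equation}\label{mod}
 \|\chi_k\|_{L^4(B_r(x))}\le\omega(r)\qquad\text{for all }k,\ x\in M,\ 0<r\le1 .
\end{equation}

\begin{thm}\label{B}
\textnormal{\textbf{(General gravitinos.)}}
Let $(\phi_k,\psi_k,\chi_k)$ be smooth solutions on $M$ with bounded energy. Suppose that $\chi_k$ converges in $L^4$ and satisfies \eqref{mod} with an admissible modulus. Then a subsequence converges to a bubble tree, and the bubbles are smooth Dirac-harmonic maps with curvature term.
\end{thm}

This applies to any fixed smooth gravitino, to gravitinos converging in $L^p$ with $p>4$, and, after taking a subsequence, to gravitinos bounded in $W^{1,q}$ with $q>4/3$. The range $p>4$ is also that of the regularity theory in \cite{JWZ2}.

\begin{thm}\label{Cex}
\textnormal{\textbf{(Counterexamples.)}}
\begin{enumerate}
\item Let $\omega$ be a modulus that is not admissible, with $\omega(r)/\sqrt r$ nonincreasing. There are a closed target $N$ and smooth solutions on the round sphere, with bounded energy, such that $\chi_k\to0$ in $W^{1,4/3}$ and \eqref{mod} holds, but the energy identity for $\phi_k$ and the no-neck property fail along every subsequence.
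\item There are smooth solutions from a flat two-torus to a flat three-torus, with bounded energy and critical gravitinos, for which the energy identity for $\phi_k$ fails along every subsequence.
\end{enumerate}
\end{thm}

The monotonicity in (1) is a normalization: by a covering argument, $\sup_{k,x}\|\chi_k\|_{L^4(B_r(x))}$ always has this property up to a constant factor. So the decay condition in Theorem \ref{B} is optimal. In particular, for general gravitinos and targets, convergence in $L^p$ implies the energy identities exactly when $p>4$, and the theorem of \cite{JWZ} is false without criticality. Part (2) shows that the bound on $\chi_k$ in Theorem \ref{A} cannot be omitted. We do not know whether it can be weakened to a bound in $L^p$ for some $p<4$.

In Section 2 we show that criticality gives a sign which turns weak convergence of $\dd\phi_k$ into strong convergence. In Section 3 we estimate the defect in the Pohozaev identity without differentiating $\chi$. Section 4 bounds a solution on a long annulus in terms of this defect. Theorems \ref{A} and \ref{B} are proved in Section 5. The idea that the defect can be carried through a bubble tree, at the cost of a power at each level, is due to Wang, Wei and Zhang \cite{WWZ}, who applied it to the Hopf differential of approximate harmonic maps. We implement it differently, by cutting off the small bubbles. Theorem \ref{Cex} is proved in Section 6, with one ordinary differential equation left to the Appendix.

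\section{Small energy regularity and strong convergence}

This section treats regions where neither the energy nor the gravitino concentrates. All computations take place in conformal charts with the Euclidean metric. We write
\[
 \mu(U)=\int_U|\na\phi|^2+|\psi|^4+|\chi|^4\dd x
\]
and assume that the total mass of $\mu$ is at most $\Lambda$. Constants may depend on $N$ and $\Lambda$.

\subsection{}
We first remove the constraint $\phi\in N$, by a device familiar from \cite{Helein}. Near $N$, average the Euclidean metric with its pullback under the reflection across $N$. Extend the result to a metric $\tilde h$ on $\R^K$ that is Euclidean outside a compact set. Then $\tilde h$ induces $h$ on $N$. The reflection is a local isometry which fixes $N$ and reverses its normal vectors. Hence $N$ is totally geodesic, and for fields tangent to $N$ the normal components of all terms of \eqref{EL} vanish. Solutions with target $N$ are therefore solutions with target $(\R^K,\tilde h)$.

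From now on $\cE_1,\cE_2$ and $\cL_0$ refer to $\tilde h$, so they are defined for all pairs $u$ with values in $\R^K\times(S\otimes\R^K)$. We have
\[
 \cE_1(u)=\Delta\phi-F_0(u),\qquad \cE_2(u)=\pd\psi-G_0(u).
\]
Here $F_0$ is a sum of terms of the types $\na\phi\na\phi$, $\na\phi\,\psi\psi$, $\psi\psi\psi\psi$, and $G_0$ is a sum of terms of the types $\na\phi\,\psi$, $\psi\psi\psi$. The coefficients are bounded Lipschitz functions of $\phi$. The system \eqref{EL} becomes
\begin{equation}\label{sys}
 \cE_1(u)=-\diverg V+F_1,\qquad\cE_2(u)=G_1,
\end{equation}
where $|F_1|\le C|V||\na\phi|$ and $G_1=|\chi|^2\psi+2\chi^\al\otimes\phi_\al$. We use the quantities
\begin{align*}
 [u]_U&=\|\na\phi\|_{L^3(U)}+\|\psi\|_{L^{12}(U)}+\|\na\psi\|_{L^{12/7}(U)},\\
 \|(W,F,G)\|_U&=\|W\|_{L^3(U)}+\|F\|_{L^{6/5}(U)}+\|G\|_{L^{12/7}(U)} .
\end{align*}
The expression $r^{1/3}[u]_{B_r}$ is invariant under rescaling. H\"older's inequality gives
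\begin{equation}\label{holder}
 \|(0,F_0(u),G_0(u))\|_U\le CE(u;U)^{1/2}[u]_U,\qquad
 \|(V,F_1,G_1)\|_U\le C\|\chi\|_{L^4(U)}[u]_U,
\end{equation}
with $C$ independent of $U$.

Given $(W,F,G)$ on a bounded open set $U$, extend it by zero and convolve with the fundamental solutions of $\Delta$ and $\pd$. By the Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities we obtain a pair $u'=(\phi',\psi')$ with
\begin{equation}\label{pot}
 \Delta\phi'=\diverg W+F,\quad\pd\psi'=G\quad\text{in }U,\qquad
 [u']_U+\|\phi'\|_{L^\infty(U)}\le C_U\|(W,F,G)\|_U .
\end{equation}
In particular every solution on $U$ splits as
\begin{equation}\label{split}
 u=u^0+u',\qquad\Delta\phi^0=0,\quad\pd\psi^0=0,\qquad[u']_U\le C_U\,\mu(U)^{1/4}[u]_U .
\end{equation}

An estimate of the following type is the first step in the proof of \cite[Theorem 2.1]{JWZ}.

\begin{lemma}\label{reg}
There is $\vep_0>0$ such that a smooth solution on $\overline{B_{4r}(x)}$ with $\mu(B_{4r}(x))\le\vep_0$ satisfies $r^{1/3}[u]_{B_r(x)}\le C$.
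\end{lemma}

\begin{proof}
Let $\Theta<\infty$ be the supremum of $s^{1/3}[u]_{B_s(y)}$ over all disks with $B_{4s}(y)\subset B_{4r}(x)$. For such a disk, \eqref{split} and interior estimates for $u^0$ give, after rescaling,
\[
 s^{1/3}[u]_{B_s(y)}\le C\vep_0^{1/4}s^{1/3}[u]_{B_{2s}(y)}+C .
\]
The disk $B_{2s}(y)$ is covered by a fixed number of disks of radius $s/2$ centered in it, and these compete in the supremum. Hence $\Theta\le C\vep_0^{1/4}\Theta+C$, and we take $\vep_0$ small.
\end{proof}

\subsection{}
If $\chi_k$ converges only weakly, then a priori so does $V_k$, and \eqref{sys} gives no compactness for $\na\phi_k$. The remedy comes from taking $\zeta=\chi$ in \eqref{crit}, which yields
\begin{equation}\label{sign}
 \langle V,\dd\phi\rangle=|\chi|^2|\psi|^2 .
\end{equation}

\begin{prop}\label{cpt}
Let $(\phi_k,\psi_k,\chi_k)$ be smooth solutions with target $N$ on an open set $U$. Suppose that each point has a neighborhood $U'$ with $\mu_k(U')\le\vep_0$ for large $k$. Suppose also that the $\chi_k$ are critical, or that they converge in $L^4_{loc}$. Then, along a subsequence,
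\[
 \phi_k\to\phi\ \text{ in }C^0_{loc}\cap W^{1,2}_{loc},\qquad\psi_k\to\psi\ \text{ in }L^4_{loc},\qquad\chi_k\rightharpoonup\chi\ \text{ in }L^4 .
\]
The limit is a weak solution, and $\chi$ is critical if the $\chi_k$ are.
\end{prop}

\begin{proof}
By Lemma \ref{reg}, $u_k$ is locally bounded in $W^{1,3}\times W^{1,12/7}$. This gives all the stated convergences except the strong convergence of $\na\phi_k$. Moreover $\chi_k\otimes\psi_k\rightharpoonup\chi\otimes\psi$ and $V_k\rightharpoonup V$ in $L^2_{loc}$. By \eqref{sys}, $\diverg(\na\phi_k+V_k)$ is bounded in $L^1$. Testing it with $f(\phi_k-\phi)$, where $0\le f\in C_c^\infty(U)$, we get
\begin{equation}\label{dc}
 \int f\big(|\na\phi_k|^2+\langle V_k,\na\phi_k\rangle\big)\longrightarrow\int f\big(|\na\phi|^2+\langle V,\na\phi\rangle\big).
\end{equation}
The products here are Euclidean. They agree with those of $h$, since all vectors are tangent to $N$.

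If $\chi_k$ converges strongly, then so do $\chi_k\otimes\psi_k$ and $V_k$ in $L^2_{loc}$, and \eqref{dc} shows that $\na\phi_k$ does too. If the $\chi_k$ are critical, then \eqref{crit} passes to the limit, because it is linear in $(\na\phi_k,\chi_k)$ and $\psi_k$ converges strongly. We can thus use \eqref{sign} on both sides of \eqref{dc}:
\[
 \int f\big(|\na\phi_k|^2+|\chi_k\otimes\psi_k|^2\big)\longrightarrow\int f\big(|\na\phi|^2+|\chi\otimes\psi|^2\big).
\]
Again $\na\phi_k$ and $\chi_k\otimes\psi_k$ converge strongly in $L^2_{loc}$.

Now every term of \eqref{sys} converges in distributions. For $|\chi_k|^2\psi_k$, note that it is a contraction of $\chi_k$, which converges weakly in $L^4$, with $\chi_k\otimes\psi_k$.
\end{proof}

\section{Energy-momentum tensor and Pohozaev defect}

Here we measure how far a pair is from satisfying the Pohozaev identity of the model without gravitino. For any smooth pair $u$ put
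\[
 T_{\al\be}(u)=2\langle\phi_\al,\phi_\be\rangle+\langle\psi,e_\al\cdot\tn_\be\psi\rangle-\delta_{\al\be}\cL_0 .
\]
The variation of $\cL_0$ in a direction $(\dot\phi,\dot\psi)$, with $\dot\psi$ the covariant variation, is
\[
 -2\langle\cE_1,\dot\phi\rangle+2\langle\cE_2,\dot\psi\rangle+\p_\al\big(2\langle\phi_\al,\dot\phi\rangle+\langle\psi,e_\al\cdot\dot\psi\rangle\big),
\]
see \cite[Section 4]{JKTWZ}. Applying this to translations, and computing the trace directly, we find
\begin{equation}\label{noether}
 \p_\al T_{\al\be}=2\langle\cE_1,\phi_\be\rangle-2\langle\cE_2,\tn_\be\psi\rangle,\qquad T_{\al\al}=-\langle\psi,\cE_2\rangle .
\end{equation}
Fix a radial nonincreasing $\eta\in C_c^\infty(B_2)$ with $\eta=1$ near $\overline{B_1}$. The \emph{Pohozaev defect} of $u$ is
\[
 P(u)=-\int T_{\al\be}\,x_\be\,\p_\al\eta\dd x=\int|x||\na\eta|\,T(\p_r,\p_r)\dd x .
\]
It depends only on the values of $u$ in $A_0=B_2\setminus B_1$. The next lemma is a form of the Pohozaev identity of \cite[Theorem 1.1]{JWZ}; see also \cite{JKTWZ2}.

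\begin{lemma}\label{poh}
A smooth solution on $B_2$ with critical gravitino satisfies
\[
 |P(u)|\le C\|\chi\|_{L^4(A_0)}[u]_{A_0}^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{crit}, the terms with $\p_\be\chi$ cancel in $\p_\be\cL_1$. Thus
\[
 \p_\be\cL_1=2\langle V_\al,\na_\be\phi_\al\rangle-2\langle G_1,\tn_\be\psi\rangle .
\]
Together with \eqref{EL} and \eqref{noether}, this shows that $\widehat T_{\al\be}=T_{\al\be}+2\langle V_\al,\phi_\be\rangle-\delta_{\al\be}\cL_1$ satisfies $\p_\al\widehat T_{\al\be}=0$. By \eqref{sign} we have $\langle\psi,G_1\rangle=0$ and $\cL_1=\langle V,\dd\phi\rangle$, so $\widehat T$ is traceless. Therefore $\int\widehat T_{\al\be}x_\be\p_\al\eta=0$. Since $|T-\widehat T|\le C|\chi||\psi||\na\phi|$, the claim follows.
\end{proof}

For a general gravitino, the right hand side of the first identity in \eqref{noether} is not controlled by our norms. We get around this by subtracting the potentials of the error terms first.

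\begin{prop}\label{stab}
Let $U\subset\R^2$ be bounded and open, and let $\zeta\in C_c^\infty(U)$. Let $u$ be a smooth pair with
\[
 \cE_1(u)=\diverg W+F,\qquad\cE_2(u)=G\qquad\text{in }U,
\]
where $W,F,G$ are smooth. Put $\delta=\|(W,F,G)\|_U$ and $H=1+[u]_U+\delta$. Then
\[
 \Big|\int T_{\al\be}(u)\,x_\be\,\p_\al\zeta\dd x\Big|\le C(N,U,\zeta)\,H^5\delta .
\]
\end{prop}

\begin{proof}
Take $u'$ from \eqref{pot} and let $\hat u=u-u'$. This pair is smooth in $U$, and
\[
 \cE_1(\hat u)=F_0(u)-F_0(\hat u),\qquad\cE_2(\hat u)=G_0(u)-G_0(\hat u).
\]
From the form of $F_0$, $G_0$ and $T$, from \eqref{pot} and from H\"older's inequality we obtain
\[
 \|\cE_1(\hat u)\|_{L^{3/2}}\le CH^4\delta,\qquad\|\cE_2(\hat u)\|_{L^{12/5}}\le CH^3\delta,\qquad\|T(u)-T(\hat u)\|_{L^1}\le CH^4\delta .
\]
The exponents $3/2$ and $12/5$ are dual to $3$ and $12/7$. Moreover $[\hat u]_U\le CH$ and $\|\tn\hat\psi\|_{L^{12/7}}\le CH^2$. By \eqref{noether}, the divergence and the trace of $T(\hat u)$ have $L^1$ norm at most $CH^5\delta$. An integration by parts gives the estimate for $\hat u$, and hence for $u$.
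\end{proof}

\section{Estimates on annuli}

We now show that on a long annulus without concentration, only the Pohozaev defect can prevent decay. The argument is of three-circle type, as in \cite{QT,JLZ1}. Let $A_j=B_{2^{j+1}}\setminus B_{2^j}$ and $m_j=2^{j/3}[u]_{A_j}$. Let $P_j$ be the defect of the rescaling of $u$ with center $0$ and scale $2^j$. By the H\"older and Morrey inequalities,
\begin{equation}\label{mj}
 E(u;A_j)\le C(m_j^2+m_j^4),\qquad\osc_{A_j}\phi\le Cm_j .
\end{equation}

\begin{prop}\label{neck}
There is $\vep_1\in(0,\vep_0/3)$ with the following property. Suppose that a smooth solution satisfies $\mu(A_j)\le\vep_1$ for $a-1\le j\le b+1$. Then for $a\le j\le b$ we have $m_j\le C$ and
\begin{equation}\label{decay}
 m_j\le C\big(2^{-\frac25(j-a)}+2^{-\frac25(b-j)}\big)+C\max_{a\le i\le b}2^{-\frac25|i-j|}|P_i|^{1/2}.
\end{equation}
For $a\le j<b$,
\begin{equation}\label{step}
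 |P_{j+1}-P_j|\le C\|\chi\|_{L^4(A_j\cup A_{j+1})} .
\end{equation}
If the solution is defined on the whole disk $B_{2^{b+2}}$ and its gravitino is critical, the last term of \eqref{decay} can be omitted.
\end{prop}

\begin{proof}
Lemma \ref{reg} gives $m_j\le C$. For \eqref{step}, rescale to $j=0$. Then apply Proposition \ref{stab} on $\{1<|x|<4\}$ with $\zeta(x)=\eta(x/2)-\eta(x)$, using \eqref{sys} and \eqref{holder}.

We claim that there is an integer $\ell$ such that, if $\vep_1$ is small and $a+\ell\le j\le b-\ell$, then
\begin{equation}\label{three}
 m_j\le\tfrac14\,2^{-2\ell/5}\,\overline m+C|P_j|^{1/2},\qquad\overline m=\max_{|i-j|\le\ell}m_i .
\end{equation}
Let $j=0$, and use \eqref{split} on the union of the $A_i$ with $|i|\le\ell$. Write $\phi^0=c\log|x|+\phi^1$, where $c\in\R^K$ is chosen so that the Laurent series of $\p_z\phi^1$ has no term $z^{-1}$. The components of $\psi^0$ have Laurent series in $z$ or in $\bar z$. The terms of each series are orthogonal in $L^2(A_i)$. The scale invariant norms of these terms,
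\[
 \|z^n\|_{L^2(A_i)}\ \text{ for }\p_z\phi^1\qquad\text{and}\qquad2^{-i/2}\|z^n\|_{L^2(A_i)}\ \text{ for }\psi^0,
\]
are proportional to $2^{(n+1)i}$ and $2^{(n+1/2)i}$ respectively. All rates that occur have absolute value at least $1/2$. We compare the growing terms with their size on $A_\ell$, and the decaying terms with their size on $A_{-\ell}$. Interior estimates on $A_{-1}\cup A_0\cup A_1$ then give
\begin{equation}\label{log}
 [u-(c\log|x|,0)]_{A_0}\le\vartheta\,\overline m,\qquad\vartheta=C2^{-\ell/2}+C_\ell\,\vep_1^{1/4},
\end{equation}
where the first constant does not depend on $\ell$. On $A_0$ we have
\[
 |\p_r\phi|^2\le T(\p_r,\p_r)+C\big(|\p_\theta\phi|^2+|\psi||\na\psi|+|\psi|^2|\na\phi|+|\psi|^4\big).
\]
By \eqref{log} and $\mu(A_0)\le\vep_1$, the integral of the bracket is at most $C(\vartheta\overline m)^2$. Integrating against $|x||\na\eta|$ and using \eqref{log} once more, we find $|c|\le C|P_0|^{1/2}+C\vartheta\overline m$. Hence $m_0\le C\vartheta\overline m+C|P_0|^{1/2}$. Since $2/5<1/2$, we obtain \eqref{three} by choosing first $\ell$ and then $\vep_1$.

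Now iterate \eqref{three} $n=\lfloor\min(j-a,b-j)/\ell\rfloor$ times. This produces indices $j=j_0,j_1,\dots,j_n$ with $|j_s-j|\le s\ell$ and
\[
 m_j\le2^{-2n\ell/5}m_{j_n}+C\sum_{s<n}4^{-s}\,2^{-2s\ell/5}|P_{j_s}|^{1/2},
\]
which implies \eqref{decay}. In the critical case Lemma \ref{poh} gives $|P_j|^{1/2}\le C\vep_1^{1/8}m_j$. For small $\vep_1$ the last term of \eqref{three} can then be absorbed before iterating.
\end{proof}

\section{Energy identity and no-neck property}

Throughout this section $(\phi_k,\psi_k,\chi_k)$ is a sequence as in Theorem \ref{A} or Theorem \ref{B}. In both cases $\mu_k(M)\le\Lambda$ for some $\Lambda$. We pass to subsequences freely, and constants may depend on the sequence but not on $k$.

\subsection{}
We need the usual decomposition into bubble and neck regions, as in \cite{Parker}, but for the measures $\mu_k$, which include the gravitino. We give a construction that does not use the equations.

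Let $\vep$ be a small fixed multiple of $\vep_1$. For each $k$ consider the geodesic disks of $\mu_k$-mass greater than $\vep$. Their radii have a positive lower bound. Select disks from this family one at a time. Each must be disjoint from the previous ones, and have radius at most twice the infimum among such disks. The process stops after at most $\Lambda/\vep$ steps. Mark two points in each selected disk. Every disk of the family, of radius $r$, meets a selected disk of radius at most $2r$. Hence, for small disks in a conformal chart,
\begin{equation}\label{mark}
 \mu_k(B_r(x))\le\vep\quad\text{if $B_{10r}(x)$ contains at most one marked point.}
\end{equation}
We may assume that the number of marked points is constant, that each of them converges, and that all ratios of their mutual distances converge in $[0,\infty]$.

A \emph{cluster} is a set $v$ of at least two marked points whose diameter $\lambda_k^v$ tends to zero and is negligible compared with its distance to the other marked points. Two clusters are nested or disjoint. Adding a root $o$ with $\lambda_k^o=1$, we obtain a finite tree. Let $v'$ be the parent of $v$, and choose $x_k^v\in v$. If two marked points have distance $d_k\to0$, then the marked points within distance $O(d_k)$ of them form a cluster, of diameter comparable to $d_k$. In particular, the marked points outside $v$ have distance at least $c\lambda_k^{v'}$ from $x_k^v$. This has two consequences.

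First, rescale with center $x_k^v$ and scale $\lambda_k^v$; for $v=o$ do nothing. The children $w$ of $v$ converge to distinct points $q_w$, and any other point is the limit of at most one marked point. By \eqref{mark}, Proposition \ref{cpt} applies away from the $q_w$. In the setting of Theorem \ref{B}, note here that for $v\ne o$ the rescaled gravitinos tend to zero in $L^4_{loc}$. We obtain limits $(\sigma^v,\xi^v,\chi^v)$, defined on $M$ or $\sph^2$ minus finitely many points. A weak solution on a punctured disk with $\na\phi\in L^2$ and $\psi,\chi\in L^4$ is a weak solution on the disk \cite[Appendix]{JWZ}. So the limits are weak solutions on $M$ or $\sph^2$, and $\xi^v\in W^{1,4/3}$ by the Dirac equation. This gives property (i) of Definition \ref{def}, and the assertions about the limits in both theorems.

Second, there is $R_0\ge4$ such that for large $k$ Proposition \ref{neck} applies with center $x_k^v$ on the range
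\[
 J_k^v=\{j\in\Z: R_0\lambda_k^v\le2^j\le\lambda_k^{v'}/R_0\}.
\]
Indeed, each annulus involved is covered by a universal number of disks as in \eqref{mark}, and this number determines our choice of $\vep$. We denote the corresponding quantities by $m^v_{k,j}$ and $P^v_{k,j}$.

\begin{lemma}\label{reduce}
The sequence converges to a bubble tree provided that, for every cluster $v$,
\begin{equation}\label{sum}
 \lim_{R\to\infty}\limsup_{k\to\infty}\sum_{R\lambda_k^v\le2^j\le\lambda_k^{v'}/R}m_{k,j}^v=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mj}, the energy of $u_k$ and the oscillation of $\phi_k$ on the neck $\{R\lambda_k^v<|x-x_k^v|<\lambda_k^{v'}/R\}$ vanish in the same double limit. The rest of $M$ consists of one region for each vertex, and there the rescaled pairs converge strongly. This proves (ii). It also shows that each $\sigma^v$ extends continuously over its punctures, with $\sigma^v(\infty)=\sigma^{v'}(q_v)$.

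For (iii), take any points $y_k\in M$. Along a subsequence, each sequence $(y_k-x_k^v)/\lambda_k^v$ converges in $\sph^2$. Let $v$ be the smallest cluster for which the limit $y$ is finite. If there is none, let $v=o$ and $y=\lim y_k$. Then $\phi_k(y_k)\to\sigma^v(y)$. This follows from the oscillation bound on the neck of $w$ if $y=q_w$ for a child $w$, and from locally uniform convergence otherwise. On the other hand, the expression subtracted from $\phi_k$ in (iii), evaluated at $y_k$, converges to a sum that telescopes along the path from $o$ to $v$. Its value is $\sigma^v(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the last statement of Proposition \ref{neck}, the sum in \eqref{sum} is at most $CR^{-2/5}$. Hence Lemma \ref{reduce} applies.
\end{proof}

\subsection{}
For general gravitinos we must estimate the defect on a neck, and it depends on all the bubbles that the neck encloses. The class of admissible moduli is closed under sums, positive multiples and positive powers. It is also closed under replacing $\omega(r)$ by $\omega(Cr)$ or by $\sum_{i\ge0}\omega(2^{-i}r)$.

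\begin{prop}\label{defect}
Under the hypotheses of Theorem \ref{B}, and along a subsequence, each cluster $v$ has an admissible modulus $\omega_v$ such that
\[
 |P_{k,j}^v|\le\omega_v(2^j)\qquad\text{for all large $k$ and all }j\in J_k^v .
\]
\end{prop}

\begin{proof}
We argue by induction, assuming the statement for all clusters $w\subsetneq v$. Choose an admissible $\omega_*$ that dominates these $\omega_w$ and satisfies $\|\chi_k\|_{L^4(B_{4r}(x))}\le\omega_*(r)$ in the chart. Let $\rho_k=2^{\min J_k^v}$ and $\delta_k=\omega_*(\rho_k)$, so that $\delta_k\to0$. We shall find $s>0$ such that
\begin{equation}\label{bottom}
 |P^v_{k,\min J_k^v}|\le\delta_k^{s/16}\qquad\text{for large }k.
\end{equation}
By \eqref{step}, the proposition then holds with $\omega_v(r)=\omega_*(r)^{s/16}+C\sum_{i\ge0}\omega_*(2^{-i}r)$.

Rescale with center $x_k^v$ and scale $\rho_k$, keeping the same notation. Now $\lambda_k^v$ is comparable to $1$, and the left side of \eqref{bottom} is $|P(u_k)|$. Furthermore $\|\chi_k\|_{L^4(B_2)}\le\delta_k$, and all defects on the necks of the clusters $w\subsetneq v$ are at most $\delta_k$ in absolute value.

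\emph{Step 1: choice of the cuts.} We may assume that the limits
\[
 s_w=\lim_{k\to\infty}\frac{\log\lambda_k^w}{\log\delta_k}\in[0,\infty]
\]
exist for all $w\subset v$. Then $s_v=0$ and $s_w\ge s_{w'}$ for $w\subsetneq v$. Let $\mathcal W$ be the set of $w\subsetneq v$ with $s_w>0=s_{w'}$. These clusters are disjoint. Put
\[
 \lambda_k^*=\min\{\lambda_k^w:s_w=0\}=\delta_k^{o(1)}.
\]
Fix $s\in(0,1)$ with $2s<s_w$ for all $w\in\mathcal W$, and let $r_k$ be a power of two comparable to $\delta_k^s$. For large $k$ and $w\in\mathcal W$ we have $\lambda_k^w\le r_k^2$ and $r_k=o(\lambda_k^*)$. So $\log_2r_k\in J_k^w$, and the disks $B_{2r_k}(x_k^w)$ are disjoint and contained in $B_1$.

\emph{Step 2: bounds outside the cuts.} Let $w\in\mathcal W$ and $j\in J_k^w$, with $r=2^j\ge r_k$. By \eqref{decay},
\[
 m_{k,j}^w\le C\Big(\frac{\lambda_k^w}{r}\Big)^{2/5}+C\Big(\frac r{\lambda_k^{w'}}\Big)^{2/5}+C\delta_k^{1/2}\le\delta_k^{-o(1)}r^{2/5}.
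\]
Since $\frac25-\frac13=\frac1{15}$, this means that
\begin{equation}\label{gain}
 [u_k]_{x_k^w+A_j}\le\delta_k^{-o(1)}\,2^{j/15},
\end{equation}
uniformly in $j$.

Let $\Omega_k$ be the complement in $B_2$ of the disks $B_{\lambda_k^{w'}/R_0}(x_k^w)$, $w\in\mathcal W$. We claim that for some $c>0$ and all large $k$, no disk $B_{c\lambda_k^*}(y)$ with $y\in\Omega_k$ contains two marked points. Otherwise, along a subsequence, two points of $v$ would lie within $o(\lambda_k^*)$ of some $y_k\in\Omega_k$. They would belong to a cluster of diameter $o(\lambda_k^*)$, and hence to some $w\in\mathcal W$. But then $|y_k-x_k^w|=o(\lambda_k^{w'})$, which contradicts $y_k\in\Omega_k$.

By \eqref{mark}, we can therefore cover $\Omega_k$ by $C(\lambda_k^*)^{-2}$ disks, of radius comparable to $\lambda_k^*$, to which Lemma \ref{reg} applies. So $[u_k]_{\Omega_k}\le C(\lambda_k^*)^{-3}$. Adding the geometric series \eqref{gain}, we obtain
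\begin{equation}\label{outside}
 [u_k]_{B_2\setminus\bigcup_{w\in\mathcal W}B_{r_k}(x_k^w)}\le\delta_k^{-o(1)} .
\end{equation}

\emph{Step 3: cutting off.} We drop the index $k$. For $w\in\mathcal W$ let $\eta_w(x)=\eta((x-x^w)/r)$, and let $\bar\phi_w$ be the mean of $\phi$ over $D_w=B_{2r}(x^w)\setminus B_r(x^w)$. With $\zeta=1-\sum_w\eta_w$, define
\[
 \tilde\phi=\zeta\phi+\sum_w\eta_w\bar\phi_w,\qquad\tilde\psi=\zeta\psi .
\]
By \eqref{sys}, $\cE_1(\tilde u)=\diverg W+F$ and $\cE_2(\tilde u)=G$, where
\begin{align*}
 W&=\na\tilde\phi-\zeta(\na\phi+V),\\
 F&=\zeta(F_0(u)+F_1)+\na\zeta\cdot(\na\phi+V)-F_0(\tilde u),\\
 G&=\zeta(G_0(u)+G_1)+\na\zeta\cdot\psi-G_0(\tilde u).
\end{align*}
This triple vanishes on the disks $B_r(x^w)$ and equals $(-V,F_1,G_1)$ outside the disks $B_{2r}(x^w)$. On $D_w$, the Poincar\'e inequality and $\|\na\zeta\|_{L^2}\le C$ give $[\tilde u]_{D_w}\le C[u]_{D_w}$ and $E(\tilde u;D_w)\le C$. With \eqref{holder} it follows that $\|(W,F,G)\|_{D_w}\le C[u]_{D_w}$. Now \eqref{holder}, \eqref{gain} and \eqref{outside} yield
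\[
 [\tilde u]_{B_2}\le\delta^{-o(1)},\qquad\|(W,F,G)\|_{B_2}\le\delta^{1-o(1)}+\delta^{s/15-o(1)} .
\]
Since $\tilde u=u$ on $A_0$, Proposition \ref{stab} gives $|P(u)|=|P(\tilde u)|\le\delta^{s/15-o(1)}$. This proves \eqref{bottom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Propositions \ref{neck} and \ref{defect}, the sum in \eqref{sum} is at most
\[
 CR^{-2/5}+C\sum_{2^j\le1/R}\ \sum_{i\le0}2^{-\frac25|i-j|}\,\omega_v(2^i)^{1/2}.
\]
Admissibility gives $\sum_{i\le0}\omega_v(2^i)^{1/2}<\infty$. The double sum is thus the tail of a convergent series, and Lemma \ref{reduce} applies.
\end{proof}

\section{Counterexamples}

Both examples are built from solutions with flat domain and flat target. As in \cite[Section 2]{JKTWZ}, we identify the fiber of $S$ with the quaternions, so that $e_1$ and $e_2$ act by left multiplication with $\qi$ and $\qj$. A gravitino then has the form $(\chi^1,\chi^2)=(-\qi q,\qj q)$ with $q$ quaternion valued. For each component of $(\phi,\psi)$, the system \eqref{EL} reads
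\begin{equation}\label{flat}
\begin{gathered}
 \p_1\big(\phi_1+2\langle\qi q,\psi\rangle\big)+\p_2\big(\phi_2-2\langle\qj q,\psi\rangle\big)=0,\\
 \qi\,\p_1\psi+\qj\,\p_2\psi=2|q|^2\psi+2(-\qi\phi_1+\qj\phi_2)q .
\end{gathered}
\end{equation}
Condition \eqref{crit} becomes $\sum_a(\qi\phi_1^a-\qj\phi_2^a)\psi^a+|\psi|^2q=0$. We write $\nu(\theta)=(\cos\theta,\sin\theta)$.

\subsection{}
We begin with the critical example, which is an explicit helix.

\begin{proof}[Proof of Theorem \ref{Cex}(2)]
Let $M=\R^2/2\pi\Z^2$ with the periodic spin structure, and let $N=\R^3/2\pi b\Z^3$ with $b=\sqrt{560}$. All fields will depend only on $x=x_1$. For $q=\sqrt{5/2}\,e^{3\qi x}$ and $\psi=\xi q$ with $\xi\in(\R+\R\qi)^3$, the equations and the criticality condition reduce to
\[
 \phi'+5\operatorname{Im}\xi=\text{const},\qquad\qi\xi'-8\xi=-2\qi\phi',\qquad\qi\,\phi'\cdot\xi+\tfrac52|\xi|^2=0 .
\]
They are satisfied by
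\[
 \phi=\big(\tfrac56\nu'(12x),\,bx\big),\qquad\xi=\big(-3\nu'(12x)+2\qi\,\nu(12x),\ \tfrac14\qi b\big).
\]
Indeed $\phi'=(-10\nu(12x),b)$, both sides of the second equation equal $(20\qi\nu(12x),-2\qi b)$, and the third reads $-120+120=0$. Now put
\[
 \phi_k=k^{-1}\phi(kx),\qquad\psi_k=k^{-1/2}\psi(kx),\qquad q_k=k^{1/2}q(kx).
\]
These are again solutions from $M$ to $N$ with critical gravitinos. We have $\psi_k\to0$ uniformly and $|\dd\phi_k|^2\equiv660$, so all bubbles are trivial. But $\phi_k$ converges to $(0,0,bx)$, whose energy density is $560$.
\end{proof}

\subsection{}
In the second example a tiny gravitino, placed deep inside a tower of bubbles, forces a long geodesic neck. Geodesic necks in specially built targets are known for other equations from \cite{Topping,LW}; see also \cite{Parker}. We need two lemmas about the Hopf differential $\langle\phi_z,\phi_z\rangle\dd z^2$. The first is proved in the Appendix.

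\begin{lemma}\label{gadget}
Give the cylinder $\R\times\sph^1$ the coordinate $z=t+i\theta$ and the antiperiodic spin structure. For every small $\kappa>0$ there is a smooth solution with target $\R^2$ such that:
\begin{enumerate}
\item $\psi$ and $\chi$ are supported in $\{1\le t\le4\}$, and $\|\psi\|_{C^1}+\|\chi\|_{C^1}\le C\kappa^{1/4}$;
\item the Hopf differential of $\phi$ is $\kappa\dd z^2$ for $t\le1$, and zero for $t\ge4$;
\item $\phi\to e^t\nu(\theta)$ in $C^\infty_{loc}$ as $\kappa\to0$.
\end{enumerate}
\end{lemma}

The second lemma rests on two classical facts. An immersion with holomorphic Hopf differential has normal tension field, and a normal tension field can be removed by a conformal change of the target metric.

\begin{lemma}\label{metric}
Let $\Sigma$ be a compact Riemann surface with boundary, and let $K$ be a compact subset of its interior. Suppose that $\phi_k\colon\Sigma\to(N_0,h_0)$ converge smoothly to an embedding $\Phi$, and that $\cQ_k$ are holomorphic quadratic differentials converging smoothly to zero. Suppose that outside $K$ the map $\phi_k$ is harmonic with Hopf differential $\cQ_k$. Let $O$ be a neighborhood of $\Phi(K)$. Then for large $k$ there are metrics $h_k$ on $N_0$, equal to $h_0$ outside $O$ and converging smoothly to a metric $h_\infty$, for which $\phi_k$ is harmonic on all of $\Sigma$.
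\end{lemma}

\begin{proof}
Let $\mathcal H_k$ be the Hopf differential of $\phi_k$ for $h_0$. Let $\pi_k$ be the projection to $\Sigma$ of a normal tube around $\phi_k(\Sigma)$ of small fixed radius. Let $\vartheta\in[0,1]$ be a fixed cutoff function of the normal distance, equal to $1$ near zero. Put
\[
 h_k'=h_0+2\vartheta\,\pi_k^*\operatorname{Re}(\cQ_k-\mathcal H_k).
\]
The correction is supported in the part of the tube over $K$, which we may take to lie in $O$. The form $\phi_k^*h_k'$ has the same trace as $\phi_k^*h_0$, and its $(2,0)$-part is $\cQ_k\to0$. If the tube is thin, the $h_k'$ are therefore metrics for large $k$, and they converge smoothly to a metric.

Let $\tau_k$ be the tension field of $\phi_k$ for $h_k'$. It vanishes outside $K$. It is normal to the surface, because $\langle\tau_k,\p_z\phi_k\rangle$ is a nonzero multiple of $\p_{\bar z}\cQ_k=0$. For normal vectors $X$ define
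\[
 f_k(\exp X)=\vartheta(|X|)\,\langle\tau_k,X\rangle/|\dd\phi_k|^2 ,
\]
and extend $f_k$ by zero. Along the surface $f_k=0$ and $\na f_k=\tau_k/|\dd\phi_k|^2$. For $h_k=e^{2f_k}h_k'$ the tension field is $\tau_k-|\dd\phi_k|^2\na f_k=0$. The functions $f_k$ converge smoothly, and so do the $h_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cex}(1)]
Since $\omega$ is not admissible, there are an integer $m\ge1$ and radii $r_i\to0$ with $\omega(r_i)\ge|\log r_i|^{-m}$. Let $n=8m$. On $\sph^2=\C\cup\{\infty\}$ consider, for large integers $k$,
\[
 \cQ_k=k^{-2}\Big(\frac1{z^2-1}+\frac{k^{-n}}{(z^2-1)^2}\Big)\dd z^2 .
\]

\emph{Step 1: the tree.} Introduce the coordinates $z_\infty=e^{-k^2}z$ and $z_l^\pm=k^l(\pm z-1)$ for $0\le l\le n$. The domain $M$ is the round sphere with stereographic coordinate $z_\infty$. As $k\to\infty$, the coordinates $z_\infty$, $z$ and $z_l^\pm$ $(1\le l\le n)$ describe a tree $\mathcal C$ of $2n+2$ spheres. Its nodes are the limits of the necks $\{|x|,|y|\le\frac14\}$, where
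\begin{align*}
 &(x,y)=(z_\infty,1/z),&&xy=e^{-k^2}&&\text{(the long neck)},\\
 &(x,y)=(z_l^\pm,1/z_{l+1}^\pm),\quad0\le l<n,&&xy=1/k&&\text{(the short necks)}.
\end{align*}

\emph{Step 2: local solutions.} The Hopf differential of a map $f_1+\overline{f_2}$ to $\C$, with $f_1,f_2$ holomorphic, is $\dd f_1\dd f_2$. On the long neck, $\cQ_k=(k^{-2}+y^2b'(y))(\dd y/y)^2$, where $b=O(k^{-2})$ is holomorphic on $|y|\le\frac12$. This is the Hopf differential of the harmonic map
\begin{equation}\label{long}
 \Big(x,\ y+\overline{b(y)},\ \frac2k\log|x|\Big)\in\C^2\times\R/\Z .
\end{equation}
The last component tends to zero at both ends of the neck, since $\frac2k\log|xy|=-2k\in\Z$.

On a short neck, $\cQ_k=a(x)(\dd x/x)^2$ with $a=O(k^{-2})$ on $\{|x|,|y|\le\frac12\}$. Let $a_1=O(k^{-2})$ be the coefficient of $x$ in the Laurent series of $a$. Let $b_1$ be the primitive of $(a-a_1x)/x^2$ with $b_1(\frac12)=0$, and let $b_2=-ka_1x^2/2$. Both are single valued and of size $O(1/k)$. The harmonic map $(x+\overline{b_1},\,y+\overline{b_2})\in\C^2$ has Hopf differential $\cQ_k$.

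The differential $\cQ_k$ has three double poles, at $w=0$ for $w=z_n^\pm$ and for $w=1/z_\infty$. Near each of them $\cQ_k=\kappa\,G_k(w)(\dd w/w)^2$, where $G_k(0)=1$ and the holomorphic functions $G_k$ converge. Here $\kappa=k^{-n-2}/4$ at the first two poles, and $\kappa=k^{-2}$ at the third. The coordinates
\[
 \zeta=w\exp\int_0^w\big(\sqrt{G_k(w')}-1\big)\frac{\dd w'}{w'}
\]
converge on a fixed small disk, and $\cQ_k=\kappa(\dd\zeta/\zeta)^2$. Write $\zeta=c\,e^{-(t+i\theta)}$ with $c>0$ small and fixed. On the annulus $\{0\le t\le5\}$, whose spin structure is the antiperiodic one, we take the solution of Lemma \ref{gadget}. On the three disks $\{t\ge4\}$ we redefine $\cQ_k$ to be zero. We extend the spinors and gravitinos by zero, and obtain smooth fields $\psi_k,\chi_k$ on $M$.

\emph{Step 3: the target.} Let $\mathcal P\subset\mathcal C$ be the union of the node neighborhoods $\{xy=0,\ |x|,|y|\le\frac14\}$ and the three limit annuli $\{0\le t\le5\}$. On these pieces the local solutions converge to the injective maps $(x,y)$ and $e^t\nu(\theta)$. Translate them in $\C^2$ so that the limit images are disjoint. Extend the limits to a map $\mathcal C\to\C^2$ that is smooth on each sphere.

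For each sphere of $\mathcal C$, append the four components $(f,f\iota)$, extended by zero to the other spheres. Here $\iota$ is the standard embedding in $\R^3$, and $f\ge0$ is smooth and vanishes exactly on $\mathcal P$. The result is an injective map $\Phi\colon\mathcal C\to\R^d$ that is an embedding on each sphere. We regard $\Phi$ and the local solutions as maps to the flat torus $N_0=\R^d/L\Z^d\times\R/\Z$, with $L$ large. The last component is zero except in \eqref{long}.

Let $\Sigma$ be the complement in $\mathcal C$ of the sets $\{|x|,|y|<\frac18\}$ and of the limit annuli $\{\frac12<t<\frac92\}$. The coordinates of Step 1 identify $\Sigma$ with a subset of $M$ for large $k$, and $\cQ_k\to0$ smoothly on $\Sigma$. Define $\phi_k\colon M\to N_0$ to be the local solutions on $M\setminus\Sigma$ and on a fixed collar of $\p\Sigma$, and to be $\Phi$ on $\Sigma\setminus\mathcal P$. In between, interpolate with fixed cutoff functions. Then $\phi_k\to\Phi$ smoothly on $\Sigma$.

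Let $K$ be the complement of the collar in $\Sigma$. Since $\Phi$ is injective, $\Phi(K)$ has a neighborhood $O$ that stays at a positive distance from $\phi_k(M\setminus\Sigma)$ for large $k$. Lemma \ref{metric} now provides metrics $h_k\to h_\infty$ such that $(\phi_k,\psi_k,\chi_k)$ is a smooth solution on all of $M$ with target $(N_0,h_k)$.

It remains to place these solutions in one target. Take points $s_i\to0$ in $\R/\Z$ and functions $0\le\vartheta_i\le1$ with disjoint supports, such that $\vartheta_i=1$ near $s_i$. Every subsequence of the $k$ has a further subsequence $k_i$ with $\|\vartheta_i\,(h_{k_i}-h_\infty)\|_{C^i}\le2^{-i}$. Then
\[
 h=\dd s^2+h_\infty+\sum_i\vartheta_i(s)(h_{k_i}-h_\infty)
\]
is a smooth metric on $N=N_0\times\R/\Z$. It is a product near each slice $\{s=s_i\}$. So the maps $(\phi_{k_i},s_i)$, with the same spinors and gravitinos, are solutions with the fixed target $(N,h)$.

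\emph{Step 4: the loss of energy.} The first $d$ components of $\phi_k$ converge to the tree $\Phi$ without loss of energy and without necks. The last component in \eqref{long} has gradient of length $2/(k|x|)$, so all its rescaling limits are constant. The only nonconstant limits of $\phi_k$ are therefore the restrictions of $\Phi$ to the spheres of $\mathcal C$. However, the energy of this last component on the long neck is
\[
 2\pi\cdot\frac4{k^2}\cdot\big(k^2+O(1)\big)\to8\pi .
\]
Thus the energies are bounded, and the identity for $E(\phi_k)$ fails by at least $8\pi$. The same component covers $\R/\Z$ in the middle of the neck, so (iii) fails as well.

\emph{Step 5: the size of the gravitinos.} The support of $\chi_k$ consists of one annulus of unit scale and two annuli of scale $\rho_k=k^{-n}e^{-k^2}$. By Lemma \ref{gadget}, its $C^1$ norm is $O(k^{-1/2})$ on the first. On the other two it is $O(k^{-2m-1/2})$ after rescaling. Hence $\chi_k\to0$ in $W^{1,4/3}$, and
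\[
 \|\chi_k\|_{L^4(B_r(x))}\le Ck^{-1/2}\Big(r^{1/2}+k^{-2m}\min\{1,(r/\rho_k)^{1/2}\}\Big).
\]
We keep only those $k$ for which $\rho_{k+1}<r_i\le\rho_k$ for some $i$. For them $\omega(\rho_k)\ge ck^{-2m}$. The two monotonicity properties of $\omega$ give, for $r\le1$,
\[
 \omega(r)\ge\omega(1)\,r^{1/2},\qquad\omega(r)\ge\omega(\rho_k)\min\{1,(r/\rho_k)^{1/2}\}.
\]
So $\|\chi_k\|_{L^4(B_r(x))}\le Ck^{-1/2}\omega(r)$, and \eqref{mod} holds for large $k$. Choosing the $k_i$ of Step 3 among these indices completes the proof.
\end{proof}

\section{Appendix}

We prove Lemma \ref{gadget} by reducing \eqref{flat} to ordinary differential equations, in which the gravitino acts as a control.

\begin{proof}[Proof of Lemma \ref{gadget}]
With real functions $y,f,a_0,\dots,a_3$ of $t$, put
\[
 \phi=y\,\nu(\theta),\qquad q=f\,e^{\qj\theta/2},\qquad
 \psi=\big((a_0+a_1\qi)\nu(\theta)+(a_2\qj+a_3\qk)\nu'(\theta)\big)e^{\qj\theta/2}.
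\]
The fields $q$ and $\psi$ are antiperiodic. The system \eqref{flat} becomes $(y'+2fa_1)'=y-2fa_2$ together with
\begin{align*}
 -a_1'+a_2-\tfrac12a_0&=2f^2a_0,&a_0'-a_3+\tfrac12a_1&=2f^2a_1-2fy',\\
 -a_3'+a_0-\tfrac12a_2&=2f^2a_2+2fy,&a_2'-a_1+\tfrac12a_3&=2f^2a_3 .
\end{align*}
Let $X=a_0+a_3$, $Y=a_1+a_2$, $U=a_0-a_3$, $Z=a_2-a_1$ and $D=y-y'-2fa_1$. We obtain the equivalent linear system
\begin{equation}\label{ode}
\begin{aligned}
 X'-X+\tfrac12Y&=-2f^2Z-2f(y+y'),&\qquad Y'-Y+\tfrac12X&=-2f^2U,\\
 U'+U-\tfrac12Z&=2f^2Y+2f(y-y'),&Z'+Z-\tfrac12U&=2f^2X,\\
 y-y'&=D+f(Y-Z),&D'+D&=2fZ .
\end{aligned}
\end{equation}
Take $f=\tau f_0$ with $f_0\in C_c^\infty(1,4)$. We solve \eqref{ode} backwards, starting from $y=e^t$ and $X=Y=U=Z=D=0$ for $t\ge4$. For $t\le1$ the Hopf differential is $\kappa\dd z^2$, with the constant
\[
 \kappa=\tfrac14(y'^2-y^2)=-\tfrac14D\,(y+y').
\]
We have to arrange that $X,Y,U,Z$ vanish at $t=1$, and that $\kappa>0$.

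From \eqref{ode} we find successively that $X,Y,U,Z=O(\tau)$, that $D$ and $y-y'$ are $O(\tau^2)$, that $U,Z=O(\tau^3)$, and that $D=O(\tau^4)$. Hence the functions
\[
 (\tilde X,\tilde Y)=\tau^{-1}e^{-t}(X,Y),\qquad(\tilde U,\tilde Z)=\tau^{-3}e^t(U,Z),\qquad\tau^{-4}\kappa
\]
extend smoothly to $\tau=0$, also in their dependence on finitely many parameters in $f_0$. At $\tau=0$,
\[
 \tilde X'+\tfrac12\tilde Y=-4f_0,\qquad\tilde Y'+\tfrac12\tilde X=0,\qquad\tau^{-4}\kappa=\int f_0\tilde Z\dd t .
\]
So $(\tilde X,\tilde Y)(1)$ is an invertible linear function of the two moments $\int f_0e^{\pm t/2}\dd t$. These moments vanish if $f_0=\be''-\be/4$ with $\be\in C_c^\infty(1,4)$. In that case, still at $\tau=0$, we have $\tilde X=-4\be'$ and $\tilde Y=2\be$, and
\begin{equation}\label{cubic}
 \tilde U'-\tfrac12\tilde Z=8f_0^2\be e^{2t},\qquad\tilde Z'-\tfrac12\tilde U=-8f_0^2\be'e^{2t}.
\end{equation}
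Thus $(\tilde U,\tilde Z)(1)$ is an invertible linear function of the two cubic forms
\[
 I_\pm(\be)=\int(\be''-\tfrac14\be)^2(\be\mp\be')\,e^{(2\mp1/2)t}\dd t .
\]
If both vanish, then $\tilde U$ and $\tilde Z$ have compact support. Integrating by parts twice and using \eqref{cubic}, we then get
\begin{equation}\label{pos}
 \int f_0\tilde Z=-\int\be'\tilde Z'-\tfrac14\int\be\tilde Z
 =\int f_0^2\,(4\be^2+8\be'^2)\,e^{2t},
\end{equation}
which is positive unless $\be=0$.

We now find a nondegenerate common zero of $I_+$ and $I_-$. Let $\be_0\in C_c^\infty(0,1)$ rise monotonically from $0$ to $1$, along a fixed profile compressed to an interval of length $\delta$, and later return to $0$ in a way independent of $\delta$. Then $I_\pm(\be_0)=\mp c_\pm\delta^{-4}+O(\delta^{-3})$ with $c_\pm>0$. Fix $\delta$ so that both numbers are nonzero. For $\be=\sum_{l=1}^3s_l\be_0(\cdot-l)$ the summands have disjoint supports, and so
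\[
 I_\pm(\be)=I_\pm(\be_0)\sum_{l=1}^3s_l^3\,e^{(2\mp1/2)l}.
\]
All $2\times2$ minors of the matrix $(e^{(2\mp1/2)l})$ are nonzero. Hence there is a common zero $s^0$ with all $s_l^0\ne0$, and the Jacobian of $(I_+,I_-)$ with respect to $(s_1,s_2)$ is invertible there.

Choose $g_1,g_2\in C_c^\infty(1,4)$ such that the matrix $(\int g_ie^{\pm t/2})$ is invertible, and let
\[
 f_0=\be''-\tfrac14\be+b_1g_1+b_2g_2,\qquad s_3=s_3^0 .
\]
At $\tau=0$, $b=0$, $s=s^0$, the vector $(\tilde X,\tilde Y,\tilde U,\tilde Z)(1)$ vanishes. Its Jacobian with respect to $(b_1,b_2,s_1,s_2)$ is block triangular with invertible diagonal blocks. By the implicit function theorem it vanishes along a smooth curve $(b(\tau),s(\tau))$ through this point. For these parameters $\psi$ and $\chi$ are supported in $\{1\le t\le4\}$ and are $O(\tau)$ in $C^1$, while $y\to e^t$ in $C^\infty_{loc}$. By \eqref{pos}, $\kappa=c\tau^4+O(\tau^5)$ with $c>0$. Every small $\kappa>0$ is therefore attained, with $\tau\le C\kappa^{1/4}$.
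\end{proof}

\end{document}
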